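\documentclass[reqno, a4paper]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\defn}{\textbf}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\gp}{\mathrm{gp}\,}
\newcommand{\Kan}{\mathrm{G}}
\newcommand{\Nerve}{\mathrm{B}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\James}{\mathrm{J}}
\newcommand{\tfib}{\mathrm{tfib}\,}

\begin{document}

\title{Associators and the Homotopy Groups of Spheres}
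\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homology of loops relative to the subvariety of groups. In each degree it is the homotopy group of the $2$-complex spanned by the multiplication table of the loop, and every connected $2$-complex arises up to homotopy. The relative commutators of all dimensions are the kernels of natural maps onto homotopy groups. It follows that the homology groups of the two-element loop are, from degree two on, the homotopy groups of $S^{2}$; that all homotopy groups of spheres occur in the homology relative to any proper variety of loops which contains the groups; and that Whitehead's asphericity question is equivalent to a question about central extensions of loops. Applied to digroups, the method produces every connected homotopy type up to a wedge of $2$-spheres.
\end{abstract}

\maketitle

\section{Introduction}
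This article supplies the dotted arrow of the diagram
\[
\xymatrix@C=4em@R=2em{
\fbox{\small groups vs.\ abelian groups} \ar[r] \ar@{-}[d] & \fbox{\small homology of aspherical spaces} \ar@{-}[d]\\
\fbox{\small loops vs.\ groups} \ar@{.>}[r] & \fbox{\small homotopy of $2$-complexes}}
\]
On the left stand two reflections of a semi-abelian variety onto a subvariety. Categorical Galois theory attaches to each of them central extensions of every dimension, commutators which measure centrality, and homology objects expressed through those commutators. An arrow says that these algebraic invariants are the invariants of a class of spaces, and so tells us \emph{what the theory computes}.

\subsection{The upper row}
Let $\B$ be a subvariety of a semi-abelian variety $\A$. Janelidze and Kelly~\cite{JK} define central extensions relative to $\B$. Everaert, Gran and Van~der Linden~\cite{EGVdL} iterate this definition and prove Hopf formulae for the homology objects $H_{n}(A,\B)$, which are the derived functors of the reflector $\A\to\B$. For groups and abelian groups, these are the formulae of Brown and Ellis~\cite{BE} for the integral homology of a space $K(A,1)$. The commutator of two normal subgroups has a topological meaning too: by a theorem of Brown and Loday~\cite{BL}, the group $(M\meet N)/[M,N]$ is the second homotopy group of a homotopy pushout of classifying spaces.

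\subsection{The lower left corner}
In~\cite{RCT}, Everaert and Van~der Linden extend the relative commutator $[M,N]_{\B}$ of~\cite{Everaert} from $\Omega$-groups to semi-abelian categories. Their main example of something gained by doing so is the reflection of loops onto groups, where the commutator is an \emph{associator}~\cite{EVdL4}. They return to this example at the end of their article, when asking what happens in higher dimensions.

Subsequent work has described relative commutators, and hence the Hopf formulae, more explicitly: see~\cite{DEG} for loops in degree two, \cite{RVdL} for abelianisation in all degrees, and~\cite{GGV} for a recent result on nilpotent objects. The values of the formulae for loops have remained unknown. We are not aware of any loop $A$ for which a non-zero group $H_{n}(A,\Gp)$ with $n\geq 3$ has been determined.

\subsection{The dotted arrow}
Given a loop $A$, let $X(A)$ be the $2$-complex with one vertex, an edge for each element $a\neq 1$, and a triangle with sides $a$, $b$ and $ab$ for each pair of such elements. Our main result, Theorem~\ref{Main}, is a natural isomorphism
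\[
H_{n}(A,\Gp)\cong\pi_{n}X(A)\qquad\text{for all $n\geq 1$.}
\]
Every connected $2$-complex is homotopy equivalent to some $X(A)$ (Theorem~\ref{Realisation}).

The commutators are topological as well. An $n$-fold extension $F$ of loops gives an $n$-cube of spaces $X(F)$. By Theorem~\ref{Commutator-Theorem}, the meet of the kernels of $F$ maps onto the fundamental group of the total homotopy fibre of $X(F)$, and the kernel of this map is the $n$-dimensional relative commutator. For the commutator of~\cite{RCT}, and with $A=M\join N$, this reads
\[
\frac{M\meet N}{[M,N]_{\Gp}}\cong\pi_{1}\,\mathrm{hofib}\bigl(X(A)\to X(A/M)\times X(A/N)\bigr).
\]

\subsection{Consequences}
For the two-element group, considered as a loop, we find
\[
H_{n}(\mathbb{Z}/2,\Gp)\cong\pi_{n}(S^{2})\qquad\text{for all $n\geq 2$.}
\]
The Hopf formulae then express $\pi_{n+1}(S^{2})$ through associators in a free loop on $n$ generators (Corollary~\ref{Formula}). This is a non-associative counterpart of Wu's description by commutators in free groups~\cite{Wu,EM}. The homology of a larger finite loop depends only on the order of the loop and of its largest group quotient, and every homotopy group of every sphere is a direct summand of it (Corollary~\ref{Spheres}).

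The appearance of the spheres is not peculiar to the associative law. They occur relative to Moufang loops, to Bol loops, and to \emph{every} proper variety of loops which contains the groups (Theorem~\ref{All-Varieties}). In the variety of digroups, the homotopy groups of an arbitrary connected space occur (Theorem~\ref{Digroups}).

Finally, Whitehead's question~\cite{Whitehead} whether connected subcomplexes of aspherical $2$-complexes are aspherical turns out to belong to Galois theory. It asks whether having only trivial central extensions is a property which passes from loops to subloops (Theorem~\ref{Whitehead-Theorem}).

\subsection{The method and its sources}
These results rest on one fact: \emph{every loop has a free simplicial resolution whose non-degenerate generators lie in degrees $0$ and~$1$} (Theorem~\ref{Resolution}). We prove it by showing that the free completion of a partial loop does not change the homotopy type of a suitable simplicial partial loop. The completion itself is due to Bates~\cite{Bates} and Evans~\cite{Evans51}.

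Two older ideas point towards this fact. Eilenberg and Mac~Lane~\cite{EML} use that an extension of groups becomes an extension of loops when the cocycle condition is dropped, and Squier~\cite{Squier} relates the third term of a resolution of a monoid to the overlaps in a rewriting system. The complex of a partial Latin square appears, for another purpose, in the work of Gowers and Long~\cite{GL}. The passage from resolutions to commutators in Section~\ref{Section-Commutator} follows the pattern of~\cite{EGVdL}.

\subsection{Structure of the text}
Section~\ref{Section-Preliminaries} fixes notation and states the results we quote. The resolution is constructed in Section~\ref{Section-Resolution}. Section~\ref{Section-Homology} contains the main theorem and its applications, and Section~\ref{Section-Commutator} treats the commutators. In Section~\ref{Section-Other} we change first the subvariety and then the ambient variety. Section~\ref{Section-Remarks} lists some things we do not know.

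\tableofcontents

\section{Preliminaries}\label{Section-Preliminaries}

\subsection{Loops}
A \defn{loop} is a set with a multiplication and a two-sided unit $1$, in which the equations $ax=b$ and $ya=b$ have unique solutions $x=a\backslash b$ and $y=b/a$. Loops form a semi-abelian variety $\Loop$. For a subvariety $\B$, we write $I_{\B}$ for the reflector and $[A]_{\B}$ for the kernel of $A\to I_{\B}A$. A surjective homomorphism $A\to A'$ restricts to a surjection $[A]_{\B}\to[A']_{\B}$.

The reflection of $A$ into $\Gp$ is denoted $\gp A$. The \defn{associator} $[L,M,N]$ of three normal subloops is the normal subloop of their join generated by the elements $(xy\cdot z)/(x\cdot yz)$, where some permutation of $(x,y,z)$ lies in $L\times M\times N$. Thus $[A]_{\Gp}=[A,A,A]$. An extension $A\to A'$ with kernel $K$ is $\Gp$-central if and only if $[K,A,A]$ is zero~\cite{EVdL4}.

\subsection{Homology}
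In a semi-abelian variety, simplicial objects are Kan complexes, degreewise surjective homomorphisms are Kan fibrations, and the homotopy groups are the homology of the Moore complex~\cite{EVdL2}. A simplicial object is \defn{free} when it is degreewise free on sets of generators which are closed under the degeneracies. Such objects are cofibrant in Quillen's model structure~\cite[II.4]{Quillen}. A \defn{free resolution} of $A$ is a weak equivalence $P\to A$ from a free simplicial object to the constant one. The \defn{homology of $A$ relative to $\B$} is
\[
H_{n}(A,\B)=\pi_{n-1}(I_{\B}P),\qquad n\geq 1.
\]
Since $I_{\B}$ is a left Quillen functor, this is functorial in $A$ and independent of $P$. The comonadic resolution is free, so these are the homology objects of~\cite{EVdL2,EGVdL}.

A weak equivalence of simplicial sets which is injective is called \defn{anodyne}. Anodyne maps are stable under pushouts and countable composites. We do not distinguish between a simplicial set and its realisation.

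\subsection{Kan's loop group}\label{Kan-Group}
Let $X$ be a simplicial set with one vertex. The simplicial group $\Kan X$ is generated in degree $m$ by symbols $[x]$ for $x\in X_{m+1}$, subject to $[s_{0}x]=1$. Its operators are
\[
d_{0}[x]=[d_{1}x][d_{0}x]^{-1},\qquad d_{i}[x]=[d_{i+1}x]\quad(i\geq 1),\qquad s_{i}[x]=[s_{i+1}x].
\]
It is free, with one non-degenerate generator in degree $m$ for each non-degenerate $(m+1)$-simplex. The functor $\Kan$ is a left adjoint, and $\Kan X$ is naturally weakly equivalent to the loop space of $X$; see~\cite{Kan} and~\cite[Chapter~V]{GJ}.

For a pointed simplicial set $W$, let $\Fr W$ and $\James W$ be the free simplicial group and the free simplicial monoid on $W$, with the base point as unit. The functor $\Fr$ is left Quillen, $\Fr W$ is a model for $\Omega\Sigma W$, and $\James W\to\Fr W$ is a weak equivalence when $W$ is connected~\cite{James,Milnor}.

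\subsection{Higher extensions and their commutators}\label{Cubes}
An \defn{$n$-cube} $F$ consists of loops $F_{S}$, for $S\subseteq\{1,\dots,n\}$, and commuting homomorphisms $p_{i}\colon F_{S}\to F_{S\cup\{i\}}$, for $i\notin S$. It is an \defn{$n$-fold extension} when the map $F_{S}\to\lim_{S'\supsetneq S}F_{S'}$ is surjective for every proper subset $S$; see~\cite{EGoeVdL}. Write $K_{i}$ for the kernel of $p_{i}\colon F_{\emptyset}\to F_{\{i\}}$. The \defn{total kernel} of $F$ is $TF=K_{1}\meet\dots\meet K_{n}$.

Let $\square F$ be the loop of all families $(a_{S})_{S\subseteq\{1,\dots,n\}}$ in $F_{\emptyset}$ such that $a_{S}$ and $a_{S\cup\{i\}}$ are always congruent modulo $K_{i}$. For $z\in TF$, let $\delta_{z}\in\square F$ have the entry $z$ at $\emptyset$ and $1$ elsewhere. The \defn{$n$-dimensional relative commutator} of $F$ is
\begin{equation}\label{Commutator}
[F]^{n}_{\B}=\{z\in TF\mid\delta_{z}\in[\square F]_{\B}\}.
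\end{equation}
This is the inductive definition of~\cite{EGVdL} written out in full. An $n$-fold extension $F$ is $\B$-central if and only if $[F]^{n}_{\B}$ is zero. We have $[F]^{1}_{\Gp}=[K_{1},F_{\emptyset},F_{\emptyset}]$. When $F$ is the square of quotients of $M\join N$ by two normal subloops $M$ and $N$, formula~\eqref{Commutator} is the definition of $[M,N]_{\B}$ in~\cite{RCT}.

An \defn{$n$-presentation} of $A$ is an $n$-fold extension whose last vertex is $A$ and whose other vertices are free. For such an $F$, the \defn{Hopf formula} of~\cite{EGVdL} states that
\begin{equation}\label{Hopf}
H_{n+1}(A,\B)\cong\frac{TF\meet[F_{\emptyset}]_{\B}}{[F]^{n}_{\B}}.
\end{equation}
Every free resolution $P\to A$ gives an $n$-presentation, in which $F_{\emptyset}=P_{n-1}$ and the maps leaving $F_{\emptyset}$ are the $n$ face maps~\cite{EGVdL,EGoeVdL}.

\section{Resolutions of length one}\label{Section-Resolution}
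We first recall the free completion of a partial loop, in a form which is visibly functorial. We then apply it in each degree of a simplicial object.

\begin{definition}
A \defn{partial loop} is a pointed set $(Y,1)$ with a set $D=D(Y)\subseteq Y^{3}$ of \defn{triples} such that
\begin{enumerate}
\item $D$ contains the set $U(Y)$ of \defn{unit triples} $(1,a,a)$ and $(a,1,a)$, for $a\in Y$;
\item for $k=1$, $2$, $3$, the map $r_{k}\colon D\to Y\times Y$ which deletes the $k$th entry is injective.
\end{enumerate}
A morphism of partial loops is a pointed map which preserves triples.
\end{definition}

A loop, with its triples $(a,b,ab)$, is the same thing as a partial loop whose three maps $r_{k}$ are bijective. This makes $\Loop$ a full subcategory. Note that $U(Y)$ is naturally isomorphic to the wedge $Y\vee Y$.

Given a partial loop $Y$ and an index $k$, form the pushout of sets
\begin{equation}\label{Step}
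\vcenter{\xymatrix@C=4em{D \ar[r]^-{r_{k}} \ar[d]_-{\text{$k$th entry}} & Y\times Y \ar[d]\\
Y \ar[r] & Y^{(k)}.}}
\end{equation}
So $Y^{(k)}$ consists of the \emph{old} elements, which are those of $Y$, and one \emph{new} element for each pair outside the image of $r_{k}$. Inserting the right hand vertical map in the $k$th place gives an injection $\iota\colon Y\times Y\to(Y^{(k)})^{3}$, and $\iota\circ r_{k}$ is the inclusion of $D$. We put
\[
D(Y^{(k)})=\iota(Y\times Y)\cup U(Y^{(k)}).
\]
This construction is functorial in $Y$.

\begin{lemma}\label{Lemma-Step}
The set $Y^{(k)}$ is a partial loop, and $\iota(Y\times Y)\cap U(Y^{(k)})=U(Y)$. Any morphism from $Y$ to a loop extends uniquely to $Y^{(k)}$.
\end{lemma}
\begin{proof}
There are three kinds of triples. The old ones have no new entry. Each new element $u$ has one \emph{completing} triple, with $u$ in the $k$th place and old entries elsewhere. It also has two unit triples, each with two new entries. This gives the intersection formula.

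Suppose that two triples agree in two places. If both common entries are old, then both triples lie in $\iota(Y\times Y)$. Either both are old, or the two places are those other than $k$. In each case the triples are equal.

If a common entry $u$ is new, then each of the triples is completing for $u$ or a unit triple on $u$. The two unit triples on $u$ agree in one place only. A completing triple which agrees with one of them in two places has the old entry $1$ in the first or second place. Its pair of old entries then extends to a unit triple of $Y$, so it lies in the image of $r_{k}$, which is a contradiction. Hence the triples are equal.

An extension of a morphism $Y\to A$ must send a new element to the unique element of $A$ which completes the image of its pair. The map so defined preserves all triples.
\end{proof}

The \defn{free completion} $\Lambda Y$ is the union of the sequence
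\[
Y\subseteq Y^{(1)}\subseteq Y^{(1)(2)}\subseteq Y^{(1)(2)(3)}\subseteq Y^{(1)(2)(3)(1)}\subseteq\cdots
\]
Each pair of its elements eventually lies in the image of each $r_{k}$, so $\Lambda Y$ is a loop. By Lemma~\ref{Lemma-Step}, $\Lambda$ is left adjoint to the inclusion of loops into partial loops.

\begin{definition}
A simplicial partial loop $Q$ is \defn{balanced} when the three maps $r_{k}\colon D(Q)\to Q\times Q$ are weak equivalences of simplicial sets.
\end{definition}

\begin{proposition}\label{Balanced}
If $Q$ is balanced, then the inclusion $Q\to\Lambda Q$ is anodyne.
\end{proposition}
\begin{proof}
It suffices to prove that $Q\to Q^{(k)}$ is anodyne and that $Q^{(k)}$ is balanced. The first claim holds because in~\eqref{Step} this map is a pushout of the anodyne map~$r_{k}$.

The inclusion $D(Q)\to D(Q^{(k)})$ is the composite of $r_{k}$ with $\iota\colon Q\times Q\to D(Q^{(k)})$. By the intersection formula of Lemma~\ref{Lemma-Step}, this map $\iota$ is a pushout of
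\[
U(Q)\cong Q\vee Q\longrightarrow Q^{(k)}\vee Q^{(k)}\cong U(Q^{(k)}),
\]
so it is anodyne. Hence, for each $l$, the horizontal maps and the left hand vertical map of the square
\[
\xymatrix{D(Q) \ar[r] \ar[d]_-{r_{l}} & D(Q^{(k)}) \ar[d]^-{r_{l}}\\
Q\times Q \ar[r] & Q^{(k)}\times Q^{(k)}}
\]
are weak equivalences. Then so is the fourth map.
\end{proof}

Now let $A$ be a loop. We separate each product from its value by an interval. Define a simplicial set $Q(A)$ as the pushout
\[
\xymatrix{(A\times A\times\{1\})\cup((A\vee A)\times\Delta^{1}) \ar[r] \ar[d]_-{(a,b,t)\mapsto ab} & A\times A\times\Delta^{1} \ar[d]\\
A \ar[r] & Q(A).}
\]
Thus, for any $a$, $b\neq 1$, one edge is attached to the vertex $ab$. We write $v_{a,b}$ for the image of $(a,b,0)$, which is the free end of this edge. The triples of $Q(A)$ are the unit triples and the (degeneracies of the) triples $(a,b,v_{a,b})$.

For $a$, $b\neq 1$ the vertices $v_{a,b}$ are distinct and lie outside $A$. Hence $Q(A)$ is a simplicial partial loop. It is functorial in $A$, and collapsing the edges gives a morphism $Q(A)\to A$. We put $P(A)=\Lambda Q(A)$.

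To name elements of $P(A)_{m}$, write $x_{a}$ for the element coming from $a\in A$. For $0\leq j\leq m+1$, write $y^{j}_{a,b}$ for the image of $(a,b,t)$, where $t\colon[m]\to[1]$ takes the value $0$ exactly $j$ times. Then
\begin{equation}\label{Generators}
x_{1}=1,\qquad y^{j}_{1,a}=y^{j}_{a,1}=x_{a},\qquad y^{0}_{a,b}=x_{ab},\qquad y^{m+1}_{a,b}=x_{a}x_{b}.
\end{equation}
The face map $d_{i}$ fixes the $x_{a}$. It sends $y^{j}_{a,b}$ to $y^{j}_{a,b}$ if $j\leq i$, and to $y^{j-1}_{a,b}$ if $j>i$.

\begin{theorem}\label{Resolution}
The map $P(A)\to A$ is a free resolution, functorial in $A$. The loop $P(A)_{m}$ is free on the elements $x_{a}$ and $y^{j}_{a,b}$ with $a$, $b\neq 1$ and $1\leq j\leq m$. The only non-degenerate generators are the vertices $x_{a}$ and the edges $y_{a,b}=y^{1}_{a,b}$, for which
\[
d_{0}y_{a,b}=x_{ab}\qquad\text{and}\qquad d_{1}y_{a,b}=x_{a}x_{b}.
\]
\end{theorem}
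\begin{proof}
A morphism from $Q(A)_{m}$ to a loop is a pointed map $f$ which satisfies $f(v_{a,b})=f(a)f(b)$ for $a$, $b\neq 1$. It may be prescribed freely on the elements other than $1$ and these $v_{a,b}$. This gives the stated generators, which are closed under degeneracies.

The components of $Q(A)$ are trees, so $Q(A)\to A$ is a weak equivalence. Then so is $U(Q(A))\to U(A)$. The remaining triples $(a,b,v_{a,b})$ form a discrete simplicial set, which maps bijectively to the remaining triples $(a,b,ab)$ of $A$. Hence $D(Q(A))\to D(A)$ is a weak equivalence.

Since $A$ is a loop, the maps $r_{k}\colon D(A)\to A\times A$ are bijective. It follows that $Q(A)$ is balanced. By Proposition~\ref{Balanced}, $Q(A)\to P(A)$ is a weak equivalence, and therefore so is $P(A)\to A$.
\end{proof}

\section{Loops versus groups}\label{Section-Homology}

\begin{definition}
The \defn{table complex} $X(Y)$ of a partial loop $Y$ is the $2$-dimensional simplicial set with one vertex, with $Y$ as its set of $1$-simplices and with $D(Y)$ as its set of $2$-simplices. The faces $d_{0}$, $d_{1}$, $d_{2}$ of $(a,b,c)$ are $b$, $c$, $a$. The degenerate edge is $1$, and $s_{0}a=(1,a,a)$ and $s_{1}a=(a,1,a)$.
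\end{definition}

\begin{theorem}\label{Main}
For any loop $A$ there is a natural isomorphism of simplicial groups $\gp P(A)\cong\Kan X(A)$. Hence, naturally in $A$,
\[
H_{n}(A,\Gp)\cong\pi_{n}X(A)\qquad\text{for all $n\geq 1$.}
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{Resolution}, the simplicial group $\gp P(A)$ is obtained by freely attaching the edges $y_{a,b}$ to the vertices $x_{a}$. By~\ref{Kan-Group}, $\Kan X(A)$ is obtained by freely attaching edges $[a,b]=[(a,b,ab)]$ to the vertices $[a]$, where $a$, $b\neq 1$. Their faces are $d_{0}[a,b]=[ab][b]^{-1}$ and $d_{1}[a,b]=[a]$. The assignments
\[
x_{a}\mapsto[a],\qquad y_{a,b}\mapsto[a,b]\cdot s_{0}[b]
\]
respect faces, and so do $[a]\mapsto x_{a}$ and $[a,b]\mapsto y_{a,b}\cdot(s_{0}x_{b})^{-1}$. They define mutually inverse homomorphisms.

We have $[1,b]=1$ and $[a,1]=s_{0}[a]$. By~\eqref{Generators}, the formulae therefore remain valid when $a$ or $b$ is $1$, which gives naturality. Finally, $\pi_{n-1}\Kan X(A)\cong\pi_{n}X(A)$.
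\end{proof}

We next determine which spaces occur. Call a pointed subset $Y_{0}$ of a partial loop $Y$ \defn{closed} if a triple with two entries in $Y_{0}$ has its third entry in $Y_{0}$. It is a partial loop with the induced triples.

\begin{lemma}\label{Expansion}
The inclusion $X(Y)\to X(\Lambda Y)$ is anodyne. If $Y_{0}$ is closed in $Y$, then $\Lambda Y_{0}\to\Lambda Y$ is injective.
\end{lemma}
\begin{proof}
The complex $X(Y^{(k)})$ arises from $X(Y)$ by adding, for each new element $u$, the edge $u$ and its completing triangle. The other two sides of this triangle are old. So the inclusion is a pushout of horn inclusions, and the first claim follows.

A pair of elements of $Y_{0}$ lies in the image of $r_{k}$ for $Y_{0}$ exactly when it does for $Y$. Hence $Y_{0}^{(k)}$ is a subset of $Y^{(k)}$ which meets $Y$ in $Y_{0}$. A triple of $Y^{(k)}$ with two entries in this subset is a triple of $Y_{0}^{(k)}$. For old triples this is the assumption. For the others, note that a new element belongs to $Y_{0}^{(k)}$ exactly when its pair lies in $Y_{0}\times Y_{0}$. Thus $Y_{0}^{(k)}$ is closed in $Y^{(k)}$, and we may iterate.
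\end{proof}

\begin{theorem}\label{Realisation}
Let $Z$ be a connected CW complex of dimension at most two, and let $Z_{0}$ be a connected subcomplex. There are a loop $A$ and a subloop $A_{0}$ such that $X(A)\simeq Z$ and $X(A_{0})\simeq Z_{0}$. If $Z$ is finite, both loops may be chosen finitely presented.
\end{theorem}
\begin{proof}
Up to homotopy we may assume that $Z$ is a simplicial complex of dimension at most two, finite if $Z$ was. After a barycentric subdivision, $Z_{0}$ is a full subcomplex. Order the vertices, choose a maximal tree $\mathcal{T}_{0}$ in $Z_{0}$, and extend it to a maximal tree $\mathcal{T}$ in $Z$.

Let $Y$ consist of $1$, the edges of $Z$, and three further elements $b_{e}$, $c_{e}$, $d_{e}$ for each edge $e$ of $\mathcal{T}$. Besides the unit triples, take $(uv,vw,uw)$ for each triangle $u<v<w$, and take
\begin{equation}\label{Gadget}
(e,e,b_{e}),\qquad(e,b_{e},c_{e}),\qquad(b_{e},e,d_{e}),\qquad(e,c_{e},d_{e})
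\end{equation}
for each edge $e$ of $\mathcal{T}$. The sides of a triangle are distinct, and any two of them determine it. From this and inspection of~\eqref{Gadget}, we see that $Y$ is a partial loop.

The four triangles~\eqref{Gadget} form a subcomplex $C_{e}$ with Euler characteristic $1$. In its fundamental group $e^{3}=d_{e}=e^{4}$, so that group is trivial, and $C_{e}$ is contractible. Collapsing the wedge of the $C_{e}$ in $X(Y)$ gives $Z/\mathcal{T}$. Hence $X(Y)\simeq Z$.

The same construction for $Z_{0}$ and $\mathcal{T}_{0}$ gives a subset $Y_{0}$ of $Y$. It is closed, because $Z_{0}$ is full and contains no edge of $\mathcal{T}$ outside $\mathcal{T}_{0}$. By Lemma~\ref{Expansion} we may take $A=\Lambda Y$ and $A_{0}=\Lambda Y_{0}$.
\end{proof}

\begin{corollary}\label{Spheres}
For any loop $A$, the group $H_{2}(A,\Gp)$ is free abelian. Let $r$ be its rank. Then
\[
H_{n}(A,\Gp)\cong\pi_{n}\Bigl(\bigvee_{r}S^{2}\Bigr)\qquad\text{for all $n\geq 2$.}
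\]
Moreover:
\begin{enumerate}
\item if $r=0$ then all of these groups are zero, and if $r\geq 1$ then none is;
\item if $r\geq 2$ then $\pi_{n}(S^{k})$ is a direct summand of $H_{n}(A,\Gp)$ for all $n$, $k\geq 2$;
\item if $A$ has finite order $m$ and $\gp A$ has order $g$, then $r=g(m^{2}-3m+3)-1$.
\end{enumerate}
In particular, $r=1$ for the loop of order two, and $r\geq 2$ for every larger finite loop.
\end{corollary}
\begin{proof}
The universal cover of $X(A)$ is a simply connected $2$-complex, so it is homotopy equivalent to a wedge of $2$-spheres. This gives the first statement. Now (1) follows because $\pi_{n}(S^{2})\neq 0$ for all $n\geq 2$~\cite{IMW}. Statement (2) follows from Hilton's decomposition~\cite{Hilton} of $\pi_{n}(S^{2}\vee S^{2})$, in which spheres of every dimension $k\geq 2$ appear.

In (3), the Euler characteristic of $X(A)$ is $1-(m-1)+(m-1)^{2}=m^{2}-3m+3$. The universal cover has $g$ sheets and Euler characteristic $1+r$.
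\end{proof}

\begin{corollary}\label{Formula}
Let $n\geq 1$ and let $E$ be the free loop on $x$, $y_{1},\dots,y_{n-1}$. Put $y_{0}=1$ and $y_{n}=xx$. For $1\leq i\leq n$, let $K_{i}$ be the normal subloop generated by $y_{i-1}/y_{i}$, and let $F$ be the cube of quotients of $E$ by the joins of the $K_{i}$. Then
\[
\pi_{n+1}(S^{2})\cong\frac{K_{1}\meet\dots\meet K_{n}\meet[E,E,E]}{[F]^{n}_{\Gp}}.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{Resolution} and~\eqref{Generators}, $E$ is $P(\mathbb{Z}/2)_{n-1}$. The face map $d_{i-1}$, which is the augmentation when $n=1$, is the quotient map which identifies $y_{i-1}$ with $y_{i}$. Its kernel is $K_{i}$. Now combine~\eqref{Hopf} with Corollary~\ref{Spheres}.
\end{proof}

\subsection{Asphericity}
An extension of loops is \defn{trivial} when it is the pullback of its reflection into groups~\cite{JK}. For $B\to A$ with kernel $K$, this means that $K\meet[B,B,B]$ is zero. Call $A$ \defn{Galois closed} when every $\Gp$-central extension of $A$ is trivial.

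\begin{theorem}\label{Whitehead-Theorem}
A loop $A$ is Galois closed if and only if $X(A)$ is aspherical. Consequently:
\begin{enumerate}
\item a group $\Gamma$ has a $K(\Gamma,1)$ of dimension at most two if and only if it is the reflection of a Galois closed loop;
\item every connected subcomplex of every aspherical $2$-complex is aspherical if and only if every subloop of every Galois closed loop is Galois closed.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $B\to A$ be a central extension with kernel $K$. Choose a surjection $E\to B$ with $E$ free, and let $R$ be the kernel of $E\to A$. This surjection kills $[R,E,E]$ and maps $R\meet[E,E,E]$ onto $K\meet[B,B,B]$. By~\eqref{Hopf}, $K\meet[B,B,B]$ is thus a quotient of $H_{2}(A,\Gp)$. For the central extension $E/[R,E,E]\to A$, it is all of $H_{2}(A,\Gp)$.

So $A$ is Galois closed exactly when $H_{2}(A,\Gp)$ is zero. By Theorem~\ref{Main} and Corollary~\ref{Spheres}, this means that $X(A)$ is aspherical. A subloop of $A$ determines a connected subcomplex of $X(A)$, and $\pi_{1}X(A)\cong\gp A$. Statements (1) and (2) now follow from Theorem~\ref{Realisation}.
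\end{proof}

\section{The relative commutator as a kernel}\label{Section-Commutator}
To reach the commutators we resolve a whole extension at once. A \defn{splitting} of an $n$-cube $F$ is a family of pointed maps $\sigma_{i}\colon F_{S\cup\{i\}}\to F_{S}$ such that
\[
p_{i}\sigma_{i}=1,\qquad p_{j}\sigma_{i}=\sigma_{i}p_{j},\qquad\sigma_{i}\sigma_{j}=\sigma_{j}\sigma_{i}\qquad(i\neq j).
\]
The cube is \defn{split} if it has a splitting by homomorphisms. In that case the maps $e_{i}=\sigma_{i}p_{i}$ are commuting idempotent endomorphisms of $F_{\emptyset}$ with kernels $K_{i}$.

\begin{lemma}\label{Splitting}
Every $n$-fold extension $F$ has a splitting. Hence the cubes $P(F)_{m}$ and $\gp P(F)_{m}$ are split for all $m$.
\end{lemma}
\begin{proof}
We use downward induction on $S$. Suppose that the $\sigma_{i}$ have been defined between all vertices indexed by sets strictly containing $S$. An element of the limit $\lim_{S'\supsetneq S}F_{S'}$ is a compatible family with one component in each $F_{S\cup\{j\}}$, for $j\notin S$.

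For $i\notin S$ and $a\in F_{S\cup\{i\}}$, let $u_{i}a$ have the component $a$ at $i$, and the component $\sigma_{i}p_{j}a$ at $j\neq i$. By the identities already obtained, this family is compatible and $u_{i}\sigma_{j}=u_{j}\sigma_{i}$. Choose one pointed section $\sigma$ of the surjection from $F_{S}$ to the limit, and put $\sigma_{i}=\sigma u_{i}$. These maps satisfy the three identities.

By Theorem~\ref{Resolution} and~\eqref{Generators}, $P(A)_{m}$ is the free loop on the pointed set formed by the $x_{a}$ and the $y^{j}_{a,b}$ with $1\leq j\leq m$. This pointed set is a functor of the underlying pointed set of $A$. So a splitting of $F$ induces a splitting of $P(F)_{m}$ by homomorphisms.
\end{proof}

\begin{lemma}\label{Idempotents}
Let $C$ and $C'$ be loops, each with commuting idempotent endomorphisms $e_{1},\dots,e_{n}$. A surjective homomorphism $C\to C'$ which commutes with the $e_{i}$ restricts to a surjection between the meets of their kernels.
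\end{lemma}
\begin{proof}
The map $\tau_{i}(c)=c/e_{i}(c)$ is a retraction onto the kernel of $e_{i}$, and it preserves the kernel of each $e_{j}$. So $\tau_{1}\cdots\tau_{n}$ is a retraction onto the meet of the kernels. It commutes with the given surjection.
\end{proof}

\begin{lemma}\label{Commutator-Lemma}
If $F$ is a split $n$-cube, then $[F]^{n}_{\B}=TF\meet[F_{\emptyset}]_{\B}$. For any $n$-cube $F$, the augmentation maps $[P(F)_{0}]^{n}_{\B}$ onto $[F]^{n}_{\B}$.
\end{lemma}
\begin{proof}
Evaluation at $\emptyset$ is a homomorphism $\square F\to F_{\emptyset}$ which sends $\delta_{z}$ to $z$. This gives one inclusion. If $F$ is split, let $e_{S}$ be the composite of the $e_{i}$ with $i\in S$. Then $a\mapsto(e_{S}a)_{S}$ is a homomorphism $F_{\emptyset}\to\square F$ which sends $z\in TF$ to $\delta_{z}$. This gives the other inclusion.

The maps $a\mapsto x_{a}$ form a natural section of the augmentation. Hence $\square P(F)_{0}\to\square F$ is surjective, and so is $[\square P(F)_{0}]_{\B}\to[\square F]_{\B}$. Both of these last loops carry the commuting idempotent endomorphisms $(a_{S})_{S}\mapsto(a_{S\cup\{i\}})_{S}$. The meet of their kernels consists of the families $\delta_{z}$ with $z$ in the commutator. Now apply Lemma~\ref{Idempotents}.
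\end{proof}

The \defn{total homotopy fibre} $\tfib$ of an $n$-cube of pointed spaces is obtained by taking homotopy fibres in each of the $n$ directions in turn.

\begin{lemma}\label{Fibre}
Let $C$ be an $n$-cube of simplicial loops which has a splitting in each degree. Then the natural map $TC\to\tfib C$ is a weak equivalence.
\end{lemma}
\begin{proof}
The maps $p_{n}$ are degreewise surjective homomorphisms, hence Kan fibrations. So their kernels are their homotopy fibres. These kernels form an $(n-1)$-cube, to which the splittings restrict. The result follows by induction.
\end{proof}

\begin{theorem}\label{Commutator-Theorem}
For every $n$-fold extension $F$ of loops there is a natural short exact sequence
\[
0\longrightarrow[F]^{n}_{\Gp}\longrightarrow TF\longrightarrow\pi_{1}\tfib X(F)\longrightarrow 0.
\]
In particular, $F$ is $\Gp$-central if and only if $TF\to\pi_{1}\tfib X(F)$ is an isomorphism.
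\end{theorem}
\begin{proof}
By Lemma~\ref{Splitting}, Lemma~\ref{Fibre} applies to the constant cube $F$, to $P(F)$ and to $\gp P(F)$. The map $P(F)\to F$ is a weak equivalence at each vertex, so the augmentation induces an isomorphism $\pi_{0}TP(F)\cong TF$. By Theorem~\ref{Main},
\[
\pi_{0}T(\gp P(F))\cong\pi_{0}\tfib\Kan X(F)\cong\pi_{1}\tfib X(F).
\]
By Lemma~\ref{Idempotents}, the map $TP(F)\to T(\gp P(F))$ is degreewise surjective. By the first part of Lemma~\ref{Commutator-Lemma}, its kernel in degree zero is $[P(F)_{0}]^{n}_{\Gp}$. The induced map on $\pi_{0}$ is therefore surjective, and its kernel is the image of $[P(F)_{0}]^{n}_{\Gp}$ in $TF$. By the second part of that lemma, this image is $[F]^{n}_{\Gp}$.
\end{proof}

\begin{corollary}
Let $M$ and $N$ be normal subloops of a loop, and put $A=M\join N$. Then $(M\meet N)/[M,N]_{\Gp}$ is the fundamental group of the homotopy fibre of the map $X(A)\to X(A/M)\times X(A/N)$.
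\end{corollary}
\begin{proof}
Apply the theorem to the square of quotients of $A$ by $M$ and $N$. The table complex of its last vertex is a point.
\end{proof}

\section{Other reflections}\label{Section-Other}
Theorem~\ref{Resolution} does not mention groups, so it may be used with any subvariety of $\Loop$.

\begin{theorem}\label{All-Varieties}
Let $\B$ be a variety of loops which contains all groups. If $I_{\B}A$ is zero, then $\pi_{n}X(A)$ is a direct summand of $H_{n}(A,\B)$ for all $n\geq 2$.

If moreover $\B\neq\Loop$, then for every sufficiently large prime $p$ there is a loop $A$ of order $p$ such that $\pi_{n}(S^{k})$ is a direct summand of $H_{n}(A,\B)$ for all $n$, $k\geq 2$.
\end{theorem}
\begin{proof}
Put $R=I_{\B}P(A)$. Reflecting into groups gives a degreewise surjection $q\colon R\to\Kan X(A)$ with kernel $[R]_{\Gp}$. Since $\pi_{0}R=I_{\B}A$ is zero, the map $R_{1}\to R_{0}\times R_{0}$ is surjective. Hence $[R_{1}]_{\Gp}$ maps onto $[R_{0}\times R_{0}]_{\Gp}=[R_{0}]_{\Gp}\times[R_{0}]_{\Gp}$. So the kernel of $q$ is connected, and $\pi_{1}q$ is surjective.

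As $\gp A$ is zero, $X(A)$ is equivalent to a wedge of $2$-spheres. Lifting a basis of $\pi_{1}\Kan X(A)$ gives a pointed simplicial map $f\colon W\to R$, where $W$ is a wedge of circles. The homomorphism $\Fr W\to\Kan X(A)$ induced by $qf$ deloops to a map between wedges of $2$-spheres which is an isomorphism on $\pi_{2}$. It is therefore a weak equivalence. Following James~\cite{James}, define
\[
\tilde f\colon\James W\to R,\qquad w_{1}w_{2}\cdots w_{l}\mapsto(\cdots(f(w_{1})f(w_{2}))\cdots)f(w_{l}).
\]
This is a simplicial map, because $1$ is a two-sided unit in $R$. The composite $q\tilde f$ is the weak equivalence $\James W\to\Fr W\to\Kan X(A)$. Hence $\pi_{n-1}q$ is a split surjection of abelian groups for each $n\geq 2$.

Now let $w=1$ be a law of $\B$ which fails in some loop. At a tuple where it fails, the values of the subterms of $w$ form, together with $1$, a finite partial loop $Y$. By Evans's theorem~\cite{Evans60}, the table of $Y$ embeds in a Latin square of any order $p\geq 2|Y|$. Label each additional column by its entry in the row of $1$, and each additional row by its entry in the column of $1$. This yields a loop $A$ of order $p$ which contains $Y$, so that $A\notin\B$.

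The order of a normal subloop divides $p$. When $p$ is prime, it follows that $[A]_{\B}=A$. The first part of the theorem and Corollary~\ref{Spheres} finish the proof.
\end{proof}

At the other extreme, the homology stops. Say that $\B$ is \defn{supernilpotent of class at most $c$} if the following holds: whenever $c+1$ disjoint sets of variables are given, a word which equals $1$ in $\B$ as soon as any one of these sets is sent to $1$ is a law of $\B$. The nilpotent groups of class at most $c$ are an example.

\begin{proposition}
If $\B$ is supernilpotent of class at most $c$, then $H_{n}(A,\B)$ is zero for all loops $A$ and all $n>c+1$. In particular, $H_{n}(A,\Ab)$ is zero for $n\geq 3$.
\end{proposition}
\begin{proof}
In $P(A)_{m}$, put $u^{j}_{a,b}=y^{j}_{a,b}/y^{j+1}_{a,b}$ for $a$, $b\neq 1$ and $1\leq j\leq m$. This change of generators is triangular, so the $x_{a}$ and the $u^{j}_{a,b}$ again generate freely. For $1\leq j\leq m$, the face map $d_{j}$ is the quotient map which sends the generators $u^{j}_{a,b}$ with this $j$ to $1$. Hence the term $\bigcap_{j=1}^{m}\ker d_{j}$ of the Moore complex of $I_{\B}P(A)$ is zero for $m>c$.
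\end{proof}

\subsection{Digroups}
A \defn{digroup} $A$ is a set with two group structures $A_{1}$ and $A_{2}$ which have the same unit. Digroups form a variety of $\Omega$-groups, and $\Gp$ is the subvariety in which the two structures agree. Let $X(A)$ be the union of the nerves $\Nerve A_{1}$ and $\Nerve A_{2}$ along their common $1$-skeleton. Homology is now computed in the variety of digroups.

\begin{theorem}\label{Digroups}
For every digroup $A$ and every $n\geq 1$ we have $H_{n}(A,\Gp)\cong\pi_{n}X(A)$. For every pointed connected CW complex $Z$ there is a digroup $A$ such that $X(A)$ is homotopy equivalent to the wedge of $Z$ with a family of $2$-spheres. Then $\pi_{n}Z$ is a retract of $H_{n}(A,\Gp)$ for all $n\geq 1$.
\end{theorem}
\begin{proof}
Call a \emph{partial digroup} a pointed set $Y$ with two subsets $\Gamma_{1}$ and $\Gamma_{2}$, each of which is a group whose unit is the base point. Let $Y^{(i)}$ be the pushout of the groups $\Gamma_{i}\leftarrow\Fr\Gamma_{i}\to\Fr Y$. It is the free product of $\Gamma_{i}$ with the free group on $Y\setminus\Gamma_{i}$, so it contains $Y$. Make it a partial digroup by taking all of $Y^{(i)}$ as its $i$th group and keeping the other group. Alternating between $i=1$ and $i=2$ gives, in the limit, the universal digroup $\Lambda Y$ on $Y$.

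Let $Q$ be a simplicial partial digroup for which both inclusions $\Gamma_{i}\to Q$ are anodyne. Then $\Gamma_{i}\to Q^{(i)}$ is a pushout of the trivial cofibration of simplicial groups $\Fr\Gamma_{i}\to\Fr Q$. Hence $Q\to Q^{(i)}$ is anodyne, and $Q^{(i)}$ satisfies the same assumption. It follows that $Q\to\Lambda Q$ is anodyne.

Given a digroup $A$, take $\Gamma_{i}=\Kan\Nerve A_{i}$. The map $a\mapsto[a]$ is a section of the weak equivalence $\Gamma_{i}\to A_{i}$, so it is anodyne. Let $Q$ be the union of $\Gamma_{1}$ and $\Gamma_{2}$ along $A$. Then $Q$ satisfies the assumption above, and $\Lambda Q\to A$ is a weak equivalence.

In each degree the bases of $\Gamma_{1}$ and $\Gamma_{2}$ meet in $A\setminus\{1\}$, and $\Lambda Q$ is free on their union. So $\Lambda Q$ is a free resolution of $A$. Its reflection into groups is the pushout $\Gamma_{1}*_{\Fr A}\Gamma_{2}$, which is $\Kan X(A)$ because $\Kan$ preserves pushouts. This proves the first statement.

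For a partial digroup $Y$, let $\Sigma Y$ be the wedge of circles indexed by $Y\setminus\{1\}$. Form $X(Y)$ by attaching $\Nerve\Gamma_{1}$ and $\Nerve\Gamma_{2}$ to $\Sigma Y$ along their $1$-skeleta. The inclusion $X(Y)\to X(Y^{(i)})$ is a pushout of $\Nerve\Gamma_{i}\cup\Sigma Y\to\Nerve Y^{(i)}$. This map is anodyne, since the classifying space of a free product is equivalent to the wedge of the classifying spaces. Hence $X(Y)\simeq X(\Lambda Y)$.

By the theorem of Kan and Thurston~\cite{KT}, there are a group $\Gamma$ and a map $\Nerve\Gamma\to Z$ which is surjective on $\pi_{1}$ and induces isomorphisms on homology with all local coefficients on $Z$. Let $J$ be the set of non-trivial elements in the kernel of $\Gamma\to\pi_{1}Z$. Let $\Gamma_{1}$ be the free product of $\Gamma$ with a free group on generators $t_{g}$, and let $\Gamma_{2}$ be free on generators $u_{g}$, where $g\in J$. Form $Y$ from the disjoint union of $\Gamma_{1}$ and $\Gamma_{2}$ by identifying the units and the pairs of elements
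\[
t_{g}=u_{g}^{2},\qquad t_{g}^{2}=u_{g}^{3},\qquad g=u_{g}\qquad(g\in J).
\]
Up to homotopy, $X(Y)$ is $\Nerve\Gamma_{1}\vee\Nerve\Gamma_{2}$ with one $2$-cell attached for each of these equations. The complex of the presentation $\langle t,u\mid t=u^{2},\ t^{2}=u^{3}\rangle$ is contractible. So $X(Y)$ is equivalent to the space $V$ obtained from $\Nerve\Gamma$ by attaching a $2$-cell along each $g\in J$.

The map $\Nerve\Gamma\to Z$ extends to $V$. Pinching off a sphere from each new cell gives a map of pairs
\[
(V,\Nerve\Gamma)\longrightarrow\Bigl(Z\vee\bigvee_{J}S^{2},\,Z\Bigr).
\]
The map on total spaces is an isomorphism on $\pi_{1}$. With coefficients in $\mathbb{Z}[\pi_{1}Z]$, we have isomorphisms on the homology of the subspaces and on relative homology. By the Five Lemma and Whitehead's theorem, $V\simeq Z\vee\bigvee_{J}S^{2}$. We may thus take $A=\Lambda Y$.
\end{proof}

\section{Further remarks}\label{Section-Remarks}

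\subsection{Using the correspondence in the other direction}
We have used topology to learn about loops. We have not computed a new homotopy group of a sphere, and Theorem~\ref{Whitehead-Theorem} reformulates Whitehead's question without deciding it. The numerator in Corollary~\ref{Formula} lies in a free loop, where equality is decided by Evans's normal forms~\cite{Evans51}. It would be interesting to have explicit associator words for classical elements such as the Hopf map.

\subsection{Smaller ambient varieties}
The proof of Proposition~\ref{Balanced} uses that a missing product can be adjoined without forcing the value of any other. This fails in the presence of an identity such as the Moufang law. Theorem~\ref{All-Varieties} concerns the homology of loops relative to Moufang loops. We do not know what space, if any, gives a comparably simple description of the homology of Moufang loops relative to groups.

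\subsection{The additional spheres}
Theorem~\ref{Realisation} says exactly which homotopy types come from loops. We have no such description for digroups. Which spaces $Z$ can be obtained in Theorem~\ref{Digroups} without adding any $2$-spheres?

\end{document}
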